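# Log-normal statistics of non-linear energy transfer in the continuum limit of a shell model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit of infinitely close shells, $\lambda\to1$, is solved for a non-linear, energy-conserving stochastic shell model whose transfers fluctuate by order one at every shell. We prove that the scaling exponents tend to their Kolmogorov values, with corrections bounded above and below by powers of $\ln\lambda$. The ratios of the corrections have a limit, as Benzi, Biferale and Trovatore inferred from simulations of a helical model. Here the limit is computed, and it is log-normal: no log-Poisson law with fixed $\beta<1$ fits it. The most singular exponent does not approach $1/3$, but equals zero for every $\lambda$. The proof uses an exact first-passage representation of the cascade, with no closure and no weak-noise expansion.

PACS numbers: 47.27.Eq

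How the energy flux fluctuates on its way to small scales is a central problem of three-dimensional turbulence. The Kolmogorov theory (K41) assigns the exponent $\zeta(p)=p/3$ to the velocity structure function of order $p$. Measured exponents are non-linear in $p$ [1], and one would like to know which features of this intermittency are universal.

Random multiplicative processes offer two classical candidates, the log-normal law [2] and the log-Poisson law [3]:
$$\zeta(p)=\frac p3-\frac{\mu}{18}p(p-3),\qquad \zeta(p)=h_0p+d_0(1-\beta^p).$$
Here $h_0$ is the most singular exponent and $d_0$ its codimension. The two laws are distinguished by
$$\rho_{pq}=\frac{\zeta(p)-p\,\zeta(3)/3}{\zeta(q)-q\,\zeta(3)/3}.$$
For example, $\rho_{9,6}=3$ in the first case and $\rho_{9,6}=2+\beta^3$ in the second.

Benzi, Biferale and Trovatore [4] simulated a helical shell model with inter-shell ratios $\lambda$ between $2$ and $1.05$. They found that intermittency fades as $\lambda\to1$, and concluded that $\rho_{pq}$ stays constant, with $\beta\simeq0.87$ in our notation. They attributed the return to K41 to $h_0\to1/3$. Later work described pulses in the zero-spacing limit of the GOY model [5]. Simulations also showed that closer shells strengthen intermittency in that model, while suppressing it in a helical one [6].

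Exponents have been derived analytically in other regimes. The solvable model of [7] gives up energy conservation. Formal weak-noise expansions at fixed $\lambda$ cover a linear model [8] and a non-linear dyadic model [9], where the first correction is log-normal. A log-normal law has been proved, to leading order in a small Hurst exponent, for a linear passive scalar [10]. Cascades made of random energy transfers appear in [11] and, with simulations of their intermittency, in [12]. We know of no derivation of the exponents as $\lambda\to1$ for a non-linear model with order-one fluctuations.

In the following we give one. Our model is stochastic and has no helicity, so we prove nothing about the deterministic equations of [4]. It shares with them locality, energy conservation and the scaling symmetries of the Euler equations.

Let $k_n=\lambda^n$ with $1<\lambda\le2$, and put $\varepsilon=\ln\lambda$. Shell $n\ge1$ has amplitude $u_n\ge0$ and energy $E_n=u_n^2$. The first shell is fed at unit power. At its turnover rate $k_nu_n$, shell $n$ breaks up:
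$$u_n\to Uu_n,\qquad E_{n+1}\to E_{n+1}+(1-U^2)u_n^2, \tag{1}$$
where each $U$ is independent and uniform on $(0,1)$. Transfer is one-way, so the first $n$ shells are unaffected by any dissipation beyond them. There is a unique stationary state, constructed below, and we set $S_p(n)=\langle u_n^p\rangle$.

We write $\zeta(p)$ for either the lower or the upper limit of $-\ln S_p(n)/\ln k_n$ as $n\to\infty$. All statements hold for both. Let $\mu=2-\zeta(6)$.

**Theorem 1.** *Fix $p>0$ and $\kappa>0$. As $\lambda\to1$,*
$$\zeta(p)=\frac p3-\mu\left[\frac{p(p-3)}{18}+O(\varepsilon^{1/12-\kappa})\right],\qquad c\,\varepsilon^{5/2}\le\mu\le\varepsilon^{1/2-\kappa}, \tag{2}$$
*with $c>0$. In particular $\zeta(p)\to p/3$ and, for $q>0$, $q\ne3$,*
$$\rho_{pq}\to\frac{p(p-3)}{q(q-3)}.$$

**Theorem 2.** *For every $\lambda$ and every $p>(1-\lambda^{-2})^{-1}$,*
$$0\le\zeta(p)\le1+\frac{1+\ln p}{2\ln\lambda}.$$
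*Hence $h_0=\lim_{p\to\infty}\zeta(p)/p=0$.*

The proof of Theorem 1 shows that the flux changes very little over a fixed range of $\ln k$, and that the cascade can be restarted from a constant flux at small cost. We begin with an exact solution of the dynamics.

Let $\omega_n$ be independent Poisson processes of points $(t,v)\in\mathbb R\times(0,\infty)$, with intensities $k_n\,dt\,dv$. Rule (1) is realized by setting $u_n\to\min(u_n,v)$ at each point of $\omega_n$. Let $H_n$ be the cumulative energy leaving shell $n$, normalized by $H_0(t)=t$ and $H_{n-1}-H_n=E_n$. The rule becomes
$$H_n\to\max(H_n,\,H_{n-1}-v^2).$$

A *chain* through the shells $I=(m,n]$ in the interval $[s,t]$ is a choice of points $(t_i,v_i)\in\omega_i$ with $s\le t_{m+1}\le\dots\le t_n\le t$. Its cost is $\sum v_i^2$. Let $G_I(s,t)$ be the least cost, and call an optimal chain a geodesic. Iterating the rule gives
$$H_n(t)=\max_{s\le t}\,[H_m(s)-G_I(s,t)]. \tag{3}$$
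For $m=0$ this defines a stationary state. It is unique because, shell by shell, any initial value is eventually superseded in the maximum.

The total energy $t-H_n(t)$ is at most $1+G_{(0,n]}(t-1,t)$. By Lemma 1 below, its moments are bounded uniformly in $n$. The mean flux $\frac23k_nS_3(n)$ therefore equals $1$, and $\zeta(3)=1$.

Rescaling the Poisson points gives, for every $\alpha>0$, an identity in law between processes:
$$G_{(m,m+n]}(s,t)\overset{d}{=}k_m^{-2}\alpha^2\,G_{(0,n]}(\alpha s,\alpha t). \tag{4}$$

Given two chains, we may select at each shell the earlier point, or the later point, and obtain two new chains. Hence
$$G(s,t)+G(s',t')\le G(s,t')+G(s',t)\qquad(s\le s'\le t\le t').$$
It follows that the latest maximizer in (3) is nondecreasing in $t$. We also obtain a **crossing rule**. Suppose an input $H$ has a maximizer $s$ for the endpoint $t'$, and an input $H'$ has a maximizer $s'\ge s$ for the endpoint $t\le t'$. Then their output increments over $[t,t']$ satisfy
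$$\Delta H_{\rm out}\le G(s,t)-G(s,t')\le G(s',t)-G(s',t')\le\Delta H'_{\rm out}.$$
Variational formulas and crossing arguments of this kind are standard for Hammersley's process [13].

We quote two facts about a Poisson process $\omega$ with intensity measure $\mathsf m$ [14]. If $F$ is square integrable and $D_zF$ is its change when the point $z$ is added, then
$$\int\langle D_zF\rangle^2\,d\mathsf m\le\operatorname{Var}F\le\int\langle(D_zF)^2\rangle\,d\mathsf m. \tag{5}$$
The Mecke formula states that $\langle\sum_{z\in\omega}f(z,\omega)\rangle=\int\langle f(z,\omega+z)\rangle\,d\mathsf m$ for $f\ge0$.

Constants $c,C$ are independent of $\lambda$, but may depend on $\kappa$ and on moment orders. A quantity is *negligible* if it is smaller than every power of $\varepsilon$ (in Lemma 1, of $1/N$). An event holds with overwhelming probability (w.o.p.) if its failure probability is negligible. Polynomially many such events, with uniform bounds, hold together w.o.p.

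**Lemma 1.** *For $I=(m,n]$ put $r_i=k_i^{-2/3}$, $y_I=\sum_{i\in I}r_i$ and $N=y_I/r_{m+1}$. Let $g_I$ be the median of $G_I(0,1)$. Then $\|G_I(0,1)\|_q\le Cy_I^3$ for every $q$. For large $N$ we have $cy_I^3\le g_I\le Cy_I^3$, and w.o.p.*
$$G_I(s,t)=\frac{g_I}{(t-s)^2}\,\big[1+O(N^{-1/2+\kappa})\big]$$
*for all $[s,t]\subset[-2,2]$ with $t-s\ge N^{-3}$.*

*Proof.* The cost decreases as the interval grows. By (4) and a union bound over a grid of mesh $N^{-5}$, an estimate for $G=G_I(0,1)$ extends to all the stated intervals.

*Rough bounds.* Give shell $i$ a time slot of length $r_i/y_I$, and choose its lowest point in that slot. This gives $G\le y_I^2\sum r_i\xi_i^2$, with $\xi_i$ independent unit exponentials. The moment bound follows. The average $\sum r_i\xi_i^2/y_I$ has mean $2$ and fluctuations $O(N^{-1/2})$ in every $L^q$, so $G\le3y_I^3$ w.o.p.

For a lower bound, keep only the first $n_0=\min(|I|,\lceil1/\varepsilon\rceil)\ge cN$ shells. For these, $k_i\le ek_{m+1}$. With $b=Ck_{m+1}^2/n_0^2$ and $C$ large,
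$$\Big\langle\sum_{\rm chains}e^{-b\,\rm cost}\Big\rangle\le\frac{\big(ek_{m+1}\sqrt{\pi/4b}\,\big)^{n_0}}{n_0!}\le e^{-2n_0}.$$
Thus $G\ge n_0/b\ge cy_I^3$, except with probability $e^{-n_0}$.

*Reduction to the largest weight.* Let $Q=\max v_i^2/G\le1$, the maximum being taken along the geodesic. Take $F=\psi(\ln G)$ with $\psi$ bounded and Lipschitz. As a function of $v$, $D_zF$ vanishes for large $v$, so it obeys Hardy's inequality $\int f^2dv\le4\int v^2f'^2dv$. By (5) and the Mecke formula,
$$\operatorname{Var}F\le16\Big\langle\psi'(\ln G)^2\sum_{\rm geodesic}\frac{v_i^4}{G^2}\Big\rangle\le16\langle\psi'(\ln G)^2Q\rangle.$$
Let $Y$ be the positive or negative part of $\ln(G/g_I)$, truncated at a large constant. It vanishes with probability at least $1/2$. So for $q\ge2$,
$$\langle Y^q\rangle\le2\operatorname{Var}Y^{q/2}\le8q^2\langle Y^{q-2}Q\rangle.$$
Applying Hölder's inequality and removing the truncation gives
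$$\|\ln(G/g_I)\|_q\le C\|Q\|_{q/2}^{1/2}. \tag{6}$$

*First bound on $Q$.* Let $\ell=N^\kappa$ with $0<\kappa\le1/2$. Bisect $I$ repeatedly, as evenly as possible in $y$, until each piece $J$ has $\ell\le y_J/r_{m+1}\le3\ell$. Each child carries at least one third of its parent's $y$. Every final piece is reached after between $c\ln N$ and $C\ln N$ steps.

Cut $[0,1]$ at the times of the geodesic's last points in the pieces, keeping $0$ and $1$ as the outer ends. Each piece $J$ receives an interval of length $w_J$. The geodesic is optimal on that interval, with cost $c_J$. Both $w_J$ and $c_J$ are additive under bisection.

W.o.p. the rough bounds hold for all pieces and all intervals of length at least $N^{-3}$. They force $w_J\ge N^{-2}$, since otherwise $c_J\ge cNy_I^3>G$. Hence $c_J$ is comparable to $y_J^3/w_J^2$. Each child $J'$ then has $c_{J'}\ge cy_{J'}^3/w_J^2\ge c'c_J$, so its sibling has cost at most $(1-c')c_J$.

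Thus $Q\le N^{-c}$ w.o.p. By (6), the lemma holds with some relative error $N^{-\kappa_0}$, where $\kappa_0>0$.

*Second bound on $Q$.* Apply this weaker result to all the pieces, with relative error $e_0=\ell^{-\kappa_0}$. Put $\gamma_J=g_J^{1/3}$. For children $J',J''$, the function
$$\gamma_{J'}^3/w'^2+\gamma_{J''}^3/w''^2,\qquad w'+w''=w_J,$$
has a nondegenerate minimum $(\gamma_{J'}+\gamma_{J''})^3/w_J^2$ at $w':w''=\gamma_{J'}:\gamma_{J''}$. Optimality of the geodesic therefore gives
$$\gamma_J=(\gamma_{J'}+\gamma_{J''})[1+O(e_0)],\qquad \frac{\gamma_{J'}}{w_{J'}}=\frac{\gamma_J}{w_J}\,[1+O(\sqrt{e_0})].$$
After $O(\ln N)$ steps we still have $\gamma_J/w_J\le2\gamma_I$. Each final piece thus has $c_J\le Cy_Jy_I^2\le CN^{\kappa-1}G$. So $Q\le CN^{\kappa-1}$ w.o.p., and (6) with Markov's inequality finishes the proof. ∎

We now group the shells into blocks of $L=\lceil4/\varepsilon\rceil$. The ratio $\varrho=\lambda^{2L/3}$ is bounded and exceeds $8$. At the entrance of block $j$ we measure both time and energy in units $\tau_j=\Lambda\varrho^{-j}/\varepsilon$:
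$$H^j(t)=\frac{H_{jL}(\tau_jt)}{\tau_j},\qquad\Gamma_{jj'}(s,t)=\frac{G_{(jL,j'L]}(\tau_js,\tau_jt)}{\tau_j}.$$
By (4), the law of $\Gamma_{jj'}$ depends only on $j'-j$, and $(H^j)$ is a homogeneous Markov chain. Let $\mathcal F_j$ be generated by the shells up to $jL$.

We also run this chain from other inputs $H$, taken nondecreasing, right-continuous and tending to $-\infty$ in the past. Its law is covariant under the *amplitude symmetry* $H(t)\to a^{2/3}H(a^{1/3}t)$, which multiplies the flux by $a$.

Fix a small $\kappa$ and set
$$\delta=\varepsilon^{1/2-\kappa},\quad\theta=\varepsilon^{1/2-2\kappa},\quad\eta=\varepsilon^{1/4-2\kappa},\quad x=\varepsilon^{1/12-\kappa},\quad K=\lceil\ln^2\varepsilon\rceil.$$
Then $\delta\ll\theta$, $\sqrt\theta\ll\eta$ and $K\eta\ll x^3$.

Let $g$ be the median of $\Gamma_{jj'}(0,1)$. Let $\mathcal G_{jj'}$ be the event that $\Gamma_{jj'}(s,t)$ equals $g/(t-s)^2$ within relative error $\delta$, for all $[s,t]\subset[-2,0]$ with $t-s\ge\varepsilon$. It holds w.o.p. by Lemma 1, since $N$ is comparable to $1/\varepsilon$.

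The function $f(d)=ad+g/d^2$ is minimal at $d(a)=(2g/a)^{1/3}$. We fix the constant $\Lambda$ so large that $c\le d(a)\le1/10$ for $a\in[1/8,8]$, uniformly in $j'-j$.

To measure the local flux we use envelopes of the type used for queues [15]. Write $H\in\mathcal U(a)$ or $H\in\mathcal L(a)$ if, for all $-a^{-1/3}<s<t\le0$, respectively,
$$H(t)-H(s)\le a(t-s)+\theta a^{2/3},\qquad H(t)-H(s)\ge a(t-s)-\theta a^{2/3}.$$
Define
$$A(H)=\min\{a:H\in\mathcal U(a)\},\qquad B(H)=\max\{a:H\in\mathcal L(a)\},$$
with $B=0$ if the second set is empty. Put $X(H)=2[H(0)-H(-1/2)]$.

The class $\mathcal U(a)$ grows with $a$. The amplitude symmetry multiplies $A$ and $B$ by $a$. The definitions give $B\le A/(1-2\theta)$, and, when $A\le4$,
$$B-C\theta\le X\le A+C\theta. \tag{7}$$

**Lemma 2.** *Let $H^n$ and $P_a^n$ be the outputs after $n\ge1$ blocks for the inputs $H$ and $at$. Statements (i)–(iii) hold on $\mathcal G_{0n}$, for all inputs and slopes at once.*

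*(i) Let $a\in[1/8,8]$ and $t\in[-1/4,0]$. Every maximizer $s$ of $H(s)-\Gamma_{0n}(s,t)$ satisfies $t-s\ge d(a)-C\sqrt\theta$ if $H\in\mathcal U(a)$. It satisfies $t-s\le d(a)+C\sqrt\theta$ if $H\in\mathcal L(a)$.*

*(ii) Let $a\in[1/4,4]$. If $H\in\mathcal U(a)$, all increments of $H^n$ in $[-2,0]$ are at most those of $P^n_{(1+\eta)a}$. If $H\in\mathcal L(a)$, they are at least those of $P^n_{(1-\eta)a}$.*

*(iii) For $n=1$ and $a\in[1/4,4]$, one block maps $\mathcal U(a)$ into $\mathcal U((1+\eta)a)$, and $\mathcal L(a)$ into $\mathcal L((1-\eta)a)$.*

*(iv) For any $a>0$ and any realization, $H\in\mathcal U(a)$ implies $A(H^1)\le aZ$. Here $Z$ depends only on $a$ and the noise of the block, and $\|Z\|_q\le C\theta^{-3/2}$.*

*Proof.* (i) Compare $s=t-d$ with $s_0=t-d(a)$. Suppose either that $\varepsilon\le d<d(a)$ and $H\in\mathcal U(a)$, or that $-a^{-1/3}<s<s_0$ and $H\in\mathcal L(a)$. The value at $s$ minus the value at $s_0$ is then at most
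$$-(1-\delta)[f(d)-f(d(a))]+C\theta.$$
This is negative when $|d-d(a)|>C\sqrt\theta$.

Two cases remain. For $H\in\mathcal U(a)$ and $d<\varepsilon$, the cost exceeds $g/(2\varepsilon^2)$, so $s$ is not optimal. For $H\in\mathcal L(a)$ and $s\le-a^{-1/3}$, we have $H(s)\le H(s_0)-0.15a+C\theta$, whereas $\Gamma_{0n}(s_0,t)\le0.06a$.

(ii) The function $at$ belongs to both classes, and $|d((1\pm\eta)a)-d(a)|\ge c\eta\gg\sqrt\theta$. By (i), the crossing rule applies on every sufficiently short subinterval of $[-1/4,0]$. Add these increments and rescale by $\varrho^n\ge8$.

(iii) By (i), the output of $at$ on $[-1/4,0]$ is $at-f(d(a))+O(\delta)$. Since $\varrho\delta\ll\theta$, we have $P_a^1\in\mathcal U(a)\cap\mathcal L(a)$. Now use (ii).

(iv) By symmetry take $a=1$. By (3), the output increment over $[-1/2,0]$ is at most
$$H(0)-H(-3/4)+\Gamma\le1+\Gamma,\qquad\Gamma=\Gamma_{01}(-3/4,-1/2).$$
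So $Z=[\varrho(1+\Gamma)/\theta]^{3/2}$ works. ∎

Return to the stationary cascade, $H^0(t)=t$, and write $A_j,B_j,X_j$ for the three measures of $H^j$. Constant mean flux gives $\langle X_j\rangle=1$. Call $j$ *regular* if $A_j\le2$ and $B_j\ge1/2$, and let $T$ be the first index that is not regular.

**Lemma 3.** *W.o.p., for all $1\le j\le\min(T,\lceil\varepsilon^{-3}\rceil)$, each of $A_j$, $B_j$ and $X_{j-1}$ equals $X_j+O(x^3)$.*

*Proof.* By (iii), $A_j\le(1+\eta)A_{j-1}$ and $B_j\ge(1-\eta)B_{j-1}$. In view of (7), it suffices to prove $A_j-B_j\le CK\eta$. For $j\le K$ this follows by iteration.

For $j>K$ let $i=j-K$, which is regular. Let $\sigma(t)$ be the latest maximizer of $H^i(s)-\Gamma_{ij}(s,t)$. The window $[-2,0]$ of $H^j$ corresponds to $t\in[-w,0]$, where $w=2\varrho^{-K}$ is negligible.

Since $\sigma$ is nondecreasing and $\sigma(t)-t$ is stationary, $\langle\sigma(0)-\sigma(-w)\rangle\le w$. (Truncate $\sigma(t)-t$ and apply Fatou's lemma.) So $\sigma$ varies by at most $\theta$ on $[-w,0]$, w.o.p. By (i), $\sigma(0)=-d(a)$ for some $a\in[0.4,2.1]$.

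Start the inputs $(1\pm\eta)at$ at block $i$. By (i), their maximizers lie on either side of all these values of $\sigma$. By the crossing rule, the increments of $H^j$ on $[-2,0]$ lie between those of the two outputs. Applying (iii) $K$ times to each gives
$$A_j\le(1+\eta)^{K+1}a,\qquad B_j\ge(1-\eta)^{K+1}a.\qquad∎$$

*Proof of Theorem 1.* We follow the cascade until the flux has changed by an amount of order $x$. Put
$$\pi_n(z)=\Pr\Big(\max_{j\le n}|X_j-1|>z\Big).$$
Let $n_*$ be the first $n$ with $\pi_n(x)\ge1/10$, or $\lceil\varepsilon^{-3}\rceil$ if that is smaller. Write $\pi=\pi_{n_*}$, $X=X_{n_*}$, $V=\operatorname{Var}X$ and $\nu=p/3$.

*Step 1: tails.* We use a restarting argument of Hoffmann-Jørgensen type [16]. By Lemma 3, w.o.p. every index is regular as long as $|X_j-1|\le1/4$, and the next step of $X_j$ is $O(x^3)$. Hence $\pi(2x)\le1/8$.

For $z\le1/4$, stop at the first $j$ with $|X_j-1|>z$. W.o.p., $A_j\le1+z+x$ and $B_j\ge1-z-x$ there. By (ii), all later outputs are bracketed by those of the linear inputs with slopes $(1+\eta)A_j$ and $(1-\eta)B_j$.

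Given the past, each bracketing process is a rescaled copy of the stationary cascade. Its $A$ and $B$ stay within a factor $1\pm3x$ of its slope for $n_*$ blocks, except with probability at most $1/8$ plus a negligible term. Therefore
$$\pi(z+6x)\le\tfrac13\pi(z)+\text{negligible}.$$
Iterating,
$$\pi(z)\le Ce^{-cz/x}+\text{negligible}\qquad(z\le1/4). \tag{8}$$
In particular, $T>n_*$ w.o.p.

*Step 2: rare events do not affect the moments.* For any $\nu>0$ let
$$M=\max_{j\le n_*}\ \sup_{H\in\mathcal U(1)}\langle A(H^j)^\nu\rangle,$$
which is finite by (iv). Let $T'$ be the first $j$ at which $\mathcal G_{0j}$ fails or $A(P^j_{1+\eta})>3$. This is a stopping time, and $T'>n_*$ w.o.p.

For $j<T'$, (ii) gives
$$A(H^j)\le\max\{A(P^j_{1+\eta}),1/8\}\le3\qquad(j\ge1). \tag{9}$$
At $T'$, (iv) gives $A(H^{T'})\le3Z_{T'}$, where $Z_i$ refers to the $i$-th block crossed. By the Markov property and the amplitude symmetry,
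$$\langle A(H^j)^\nu;\,T'\le j\rangle\le M\sum_{i\le n_*}\langle(3Z_i)^\nu;\,T'\le n_*\rangle. \tag{10}$$
The sum is negligible by Cauchy–Schwarz. Thus $M\le3^\nu+M/2$, and $M\le C$.

For $a\ge1$, cover $[-1/2,0]$ by at most $2a^{1/3}$ intervals of length $a^{-1/3}/2$. Stationarity gives
$$\Pr(X_j>4a)\le2a^{1/3}\Pr(A_j>a).$$
So all moments of $X_j$ are bounded for $j\le n_*$. Together with (8), this gives $\langle|X-1|^q\rangle\le Cx^q$ for every $q$. Since $\langle X\rangle=1$, Taylor's formula yields
$$\langle X^\nu\rangle=1+\tfrac12\nu(\nu-1)V+O(x^3),\qquad V\le Cx^2.$$

Now combine (9), (10) and Lemma 3 for an upper bound. For a lower bound, use the second half of (ii) and discard the exceptional events. We obtain
$$\sup_{H\in\mathcal U(1)}\langle A(H^{n_*})^\nu\rangle\le m_+,\qquad\inf_{H\in\mathcal L(1)}\langle B(H^{n_*})^\nu\rangle\ge m_-, \tag{11}$$
where
$$m_\pm=1+\tfrac12\nu(\nu-1)V\pm Cx^3.$$

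*Step 3: every block contributes variance.* We claim that
$$V\ge c\,n_*\varepsilon^{5/2}. \tag{12}$$
Use the original units, with $n=n_*L$ and $w=\tau_{n_*}/2$, so that $X=[H_n(0)-H_n(-w)]/w$. Let $\phi_i(t,v)$ be the mean increase of $H_n(0)$ when the point $(-t,v)$ is added to $\omega_i$. It vanishes for $t<0$. The lower bound in (5) reads
$$V\ge w^{-2}\sum_{i\le n}k_i\iint[\phi_i(t,v)-\phi_i(t-w,v)]^2\,dt\,dv.$$

Fix $j<n_*$. Let $R_j$ consist of the points with $jL<i\le(j+1)L$, $0\le t\le\tau_j$ and $v^2\le C\tau_j$. Its intensity measure is
$$\mathsf m(R_j)\le CLk_{jL}\tau_j^{3/2}\le C\varepsilon^{-5/2}.$$
On $R_j$, $\phi_i$ is a telescoping sum of at most $2\tau_j/w$ of the differences above. So block $j$ contributes at least
$$\frac1{4\tau_j^2}\int_{R_j}\phi^2\,d\mathsf m\ge c\,\varepsilon^{5/2}\tau_j^{-2}\Big(\int_{R_j}\phi\,d\mathsf m\Big)^2.$$

An added point raises $H_n(0)$ by $(b-v^2)_+$, where $b$ does not depend on $v$. It joins the optimal chain when $v^2<b$. For every $v_0$,
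$$\int_0^{v_0}(b-v^2)_+\,dv\ge2\int_0^{v_0}v^2\,\mathbf 1_{v^2<b}\,dv.$$
By the Mecke formula, $\int_{R_j}\phi\,d\mathsf m$ is therefore at least twice the mean cost of the optimal chain's points in $R_j$.

W.o.p. $j$ is regular. By (i), the chain then enters block $j$ at a time in $[-\tau_j,-c\tau_j]$. Its remaining cost is at most $C\tau_j$, so all its points in that block lie in $R_j$. Their cost is at least $\tau_j\Gamma_{j,j+1}(-1,0)\ge c\tau_j$. Summing over $j$ proves (12).

Since $V\le Cx^2$, (12) gives $n_*<\varepsilon^{-3}$. Hence $\pi(x)\ge1/10$.

*Step 4: the size of $V$.* Consider the martingale $D_j=\langle X|\mathcal F_j\rangle$. For regular $j<n_*$, on $\mathcal G_{jn_*}$, statement (ii) brackets $X$ between two variables with conditional means $(1-\eta)B_j$ and $(1+\eta)A_j$. These variables and $X$ have bounded moments by Step 2. The failure of $\mathcal G_{jn_*}$ therefore contributes a negligible amount to $D_j$, w.o.p.

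By Lemma 3, w.o.p. $D_j=X_j+O(x^3)$ for all $j\le n_*$, and the increments of $D_j$ are $O(x^3)$. Their orthogonality, with the bounded fourth moments, gives $V\le Cn_*x^6$. Doob's inequality and $\pi(x)\ge1/10$ give $V\ge cx^2$. Altogether,
$$cx^2\le V\le Cx^2,\qquad c\,\varepsilon^{5/2}\le V/n_*\le Cx^6. \tag{13}$$

*Step 5: the structure functions.* Now fix $\lambda$. Iterating (11) with the Markov property and the amplitude symmetry gives, for all $j$ and $l$,
$$\langle A_j^\nu\rangle\le M\,m_+^{\lfloor j/n_*\rfloor},\qquad\langle B_{ln_*}^\nu\rangle\ge m_-^{\,l}.$$

Let $jL<n\le(j+1)L$. Condition on $\mathcal F_j$ and rescale $A_j$ to $1$. In block units, (3) bounds $E_n$ by $1+\Gamma_{j,j+1}(-1/2,0)$. Hence
$$S_p(n)\le C\tau_j^{p/2}\langle A_j^\nu\rangle.$$

For the converse, choose $j=ln_*$ with $jL<n\le(j+n_*)L$. If $B_j>0$, rescale it to $1$. With probability bounded below in terms of $\lambda$ alone, both of the following occur:

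- A chain crosses the shells $(jL,n-1]$ during $[-1/2,0]$ at cost at most $1/8$.
- The process $\omega_n$ has no point with $v^2\le1$ during $[-1,0]$.

In that event, in block units,
$$H_{n-1}(0)\ge H^j(-1/2)-\tfrac18,\qquad H_n(0)\le\max\{H^j(-1),\,H_{n-1}(0)-1\}.$$
Since $H^j\in\mathcal L(1)$, these give $E_n\ge1/4$. Hence
$$S_p(n)\ge c_\lambda\tau_j^{p/2}\langle B_j^\nu\rangle.$$

Finally, $\tau_j^{p/2}$ is proportional to $k_{jL}^{-p/3}$, and $n_*$ blocks span $n_*L\varepsilon$ in $\ln k$. By (13),
$$\ln m_\pm=V\big[p(p-3)/18+O(x)\big].$$
Both the lower and the upper exponent therefore satisfy
$$\zeta(p)=\frac p3-\frac V{n_*L\varepsilon}\left[\frac{p(p-3)}{18}+O(x)\right].$$
Taking $p=6$ identifies the prefactor as $\mu[1+O(x)]$. Since $L\varepsilon$ is of order one and $\kappa$ is arbitrary, (13) gives (2). ∎

*Proof of Theorem 2.* The moments of the total energy are bounded, so $\zeta(p)\ge0$.

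Choose $e_1>0$ with $\Pr(E_1(0)\ge e_1)\ge1/2$, and work on that event. Follow the next breakup of shell $1$, then the next breakup of shell $2$, and so on up to shell $n$. With probability $p^{-(n-1)/2}$, the first $n-1$ of these all have $U^2\le1/p$. In that case shell $i$ holds energy at least $e_i=e_1(1-1/p)^{i-1}$ while it waits.

The conditional mean duration is at most $t_0=\sum_{i\ge1}(k_i\sqrt{e_i})^{-1}$, which is finite by the assumption on $p$. So, with probability at least $p^{-(n-1)/2}/4$, shell $n$ breaks up before time $2t_0$ with energy at least $e_n$.

The sum of $u_n^{p-1}$ over all breakups in $[0,2t_0]$ has mean $2t_0k_nS_p(n)$. Using $(1-1/p)^{p-1}\ge1/e$, we get
$$S_p(n)\ge c_{\lambda,p}\,k_n^{-1}(ep)^{-n/2},$$
which is the claim. ∎

The exponents do not depend on the forcing, in the following sense. Both $\min(E,v^2)$ and $(E-v^2)_+$ increase with $E$. If the input power is stationary, independent of the $\omega_n$, and lies between two positive constants, the shell energies are bracketed by two rescaled copies of our cascade.

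The two theorems show that the limits $p\to\infty$ and $\lambda\to1$ do not commute. K41 is recovered although bursts with exponent $h=0$ set the high-order scaling at every $\lambda$. Moreover $\rho_{9,6}\to3$, which excludes every fixed $\beta<1$.

This need not conflict with the data of [4]. There $\beta$ was obtained as the slope of $\ln(S_{p+1}/S_p)$ against $\ln(S_p/S_{p-1})$ at a fixed shell, for $p=1,\dots,7$. That slope depends on the prefactors of the structure functions as well as on their exponents. The shell amplitude in [4] has four real components. If they were independent centred Gaussians of equal variance, with no intermittency, the $p$-dependent prefactor would be the Euler gamma function at $2+p/2$. The chord through the first and last points would then have slope
$$\frac{\ln(32/21)}{\ln(105/64)}\simeq0.85,$$
against the value $0.86\pm0.01$ reported at $\lambda=1.05$. So this test alone does not determine $\rho_{pq}$.

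To conclude, we have derived the continuum limit of the scaling exponents in a non-linear, energy-conserving shell model with order-one fluctuations. Two conclusions drawn numerically in [4] become theorems for this model: intermittency vanishes as $\lambda\to1$, and $\rho_{pq}$ has a limit. That limit is log-normal, and $h_0$ stays at zero. The log-Poisson scenario therefore does not follow from locality, energy conservation and scale invariance.

Two questions remain open. One is the corresponding statement for the deterministic helical equations. The other is the exact order of $\mu$ between the bounds in (2). Kardar–Parisi–Zhang scaling [17] of the cost $G$ suggests $\mu\sim(\ln\lambda)^{2/3}$, which we leave as a conjecture.

---

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] A. N. Kolmogorov, J. Fluid Mech. **13**, 82 (1962); A. M. Obukhov, J. Fluid Mech. **13**, 77 (1962).

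[3] Z.-S. She and E. Leveque, Phys. Rev. Lett. **72**, 336 (1994); B. Dubrulle, Phys. Rev. Lett. **73**, 959 (1994); Z.-S. She and E. C. Waymire, Phys. Rev. Lett. **74**, 262 (1995).

[4] R. Benzi, L. Biferale and E. Trovatore, *Universal statistics of non-linear energy transfer in turbulent models*, arXiv:chao-dyn/9606003.

[5] K. H. Andersen et al., *Pulses in the zero-spacing limit of the GOY model*, arXiv:chao-dyn/9905016.

[6] L. Manfredini and Ö. D. Gürcan, *Nonlinear phase synchronization and the role of spacing in shell models*, arXiv:2507.14142.

[7] A. A. Mailybaev, *Solvable intermittent shell model of turbulence*, arXiv:2103.14732.

[8] A. A. Mailybaev and S. Thalabard, *Perturbative anomalous exponents from Kolmogorov multipliers*, arXiv:2605.26359.

[9] A. A. Mailybaev, *First-principles perturbative theory of anomalous scaling in a stochastic shell model of turbulence*, arXiv:2608.25167.

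[10] S. Armstrong and S. Zahedi, *Anomalous scaling of structure functions in self-similar random incompressible flows*, arXiv:2612.50939.

[11] E. Bertin, *An exactly solvable dissipative transport model*, arXiv:cond-mat/0509723.

[12] G. F. Zirilli, P. Garg, B. Magacho, P. Dragoni, M. Chatelain and J. Bec, *Intermittency and spontaneous stochasticity in a minimal dynamical model of the turbulent cascade*, arXiv:2612.33149.

[13] D. Aldous and P. Diaconis, Probab. Theory Relat. Fields **103**, 199 (1995); T. Seppäläinen, Electron. J. Probab. **1**, no. 5 (1996); E. Cator and L. P. R. Pimentel, Probab. Theory Relat. Fields **154**, 89 (2012).

[14] G. Last and M. D. Penrose, *Poisson process Fock space representation, chaos expansion and covariance inequalities*, arXiv:0909.3205; *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[15] R. L. Cruz, IEEE Trans. Inf. Theory **37**, 114 (1991).

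[16] J. Hoffmann-Jørgensen, Studia Math. **52**, 159 (1974).

[17] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).
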